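\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}

\begin{document}

\title{A short proof of the Left Strong Ergodic Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund and Fish proved that in a countable amenable group without ICC quotients, the mean ergodic theorem holds along arbitrary right translates of \emph{right} F\o lner sequences, and hence along all \emph{left} F\o lner sequences. We prove both statements at once in half a page, using one orthogonal complement and one sum over a conjugation class. Neither transfinite induction nor a transfer principle is needed.

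By a separate argument, we extend the theorem to all countable virtually solvable groups. This gives a negative answer to their question whether it must fail for every amenable ICC group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
By von Neumann's mean ergodic theorem, the Ces\`aro averages of a unitary operator converge strongly to the projection onto its fixed vectors. To pose the same problem for a countable group $G$, take a unitary representation $(\cH,\pi)$ of $G$ and non-empty finite sets $F_n\subset G$, and put
\begin{equation}\label{averages}
A_n=\frac{1}{|F_n|}\sum_{s\in F_n}\pi(s).
\end{equation}
One asks whether $A_nv\to P_Gv$ in norm for all $v\in\cH$, where $P_G$ is the orthogonal projection onto the space $\cH^G$ of invariant vectors.

The sequence $(F_n)$ is \emph{left F\o lner} if $|F_n\triangle tF_n|/|F_n|\to0$ for all $t\in G$, and \emph{right F\o lner} if $|F_n\triangle F_nt|/|F_n|\to0$ for all $t\in G$. Either kind exists exactly when $G$ is amenable. Along right F\o lner sequences, norm convergence goes back to F.~Riesz \cite{R} and W.~F.~Eberlein \cite{E}. Along left F\o lner sequences it can fail, as M.~Bj\"orklund and A.~Fish showed for the group of finitely supported permutations of $\bN$ \cite[Corollary 1.4]{BF}. We use their terminology.

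\begin{definition}[Firm strong sequences]
We call $(F_n)$ a \emph{firm strong sequence} if
\[
\lim_n\|A_n\pi(g_n)v-P_Gv\|=0
\]
for all unitary representations $(\cH,\pi)$, all $v\in\cH$ and all sequences $(g_n)$ in $G$. The \emph{Left Strong Ergodic Theorem holds for $G$} if this is true, with $g_n=e$, for every left F\o lner sequence.
\end{definition}

\subsection{Groups without ICC quotients}
A group is \emph{ICC} if it is non-trivial and $\{e\}$ is its only finite conjugation class. Our main purpose is to give a short proof of the following result. It consists of \cite[Theorem 1.3]{BF} together with its consequence for left F\o lner sequences.

\begin{theorem}[Bj\"orklund--Fish]\label{main}
Let $G$ be a countable amenable group with no ICC quotient. Then all right F\o lner sequences and all left F\o lner sequences in $G$ are firm strong sequences. In particular, the Left Strong Ergodic Theorem holds for $G$. This applies to every countable virtually nilpotent group.
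\end{theorem}

The only earlier proof that we know of is the one in \cite[Sections 4--6]{BF}. It exhausts $G$ by its transfinite series of iterated FC-centers, splits $\cH$ along this series into spaces of coboundaries, and treats right F\o lner sequences on each piece. Left F\o lner sequences are then reached by a transfer principle, which is proved by averaging on $G\times G$.

We dispense with the series, the splitting along it and the transfer principle. We look at the orthogonal complement of the vectors whose averages tend to zero, and apply the hypothesis once, to the image of $G$ acting on this complement. The sum over a finite conjugation class of the image commutes with all the averages. It can therefore be moved to whichever side the F\o lner condition requires.

\begin{remark}[Earlier work]
Testing averages on coboundaries is the idea of Riesz, and the relevance of finite conjugation classes to this problem was discovered in \cite{BF}. The centrality of class sums is classical. Passing to the quotient which acts faithfully is a familiar way to use the absence of ICC quotients; J.~Frisch, O.~Tamuz and P.~Vahidi Ferdowsi do so for proximal actions in \cite[Proposition 2.1]{FTV}, building on work of S.~Glasner. A closely related theorem of W.~Jaworski \cite{J} says that a countable amenable group has no ICC quotient if and only if none of its non-trivial irreducible unitary representations has almost invariant vectors. None of these results is used below.
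\end{remark}

\subsection{Solvable groups}
In \cite[Subsection 1.5]{BF} it is asked whether the Left Strong Ergodic Theorem fails for all countable amenable ICC groups. The next result, which we have not seen in the literature, shows that it does not.

\begin{theorem}[Solvable extensions]\label{solvable}
Let $G$ be a countable group with a solvable normal subgroup $S$ such that $G/S$ has no ICC quotient. Then all right F\o lner sequences and all left F\o lner sequences in $G$ are firm strong sequences. In particular, the Left Strong Ergodic Theorem holds for every countable virtually solvable group.
\end{theorem}

\begin{example}[The affine group over $\bQ$]
Consider the solvable group of maps $x\mapsto ax+b$ with $a\in\bQ^*$ and $b\in\bQ$. Conjugating by the translation by $y$ replaces $b$ with $b+(1-a)y$, and conjugating by the dilation by $\lambda$ replaces $b$ with $\lambda b$. Hence this amenable group is ICC, and it satisfies the Left Strong Ergodic Theorem. This also covers its Bost--Connes representations, which were left open in \cite[Subsection 7.1]{BF}.
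\end{example}

\subsection{Organization of the paper}
Section \ref{sec:main} contains the whole proof of Theorem \ref{main}. Section \ref{sec:solvable} is needed only for Theorem \ref{solvable}.

\section{Proof of the ergodic theorem for groups without ICC quotients}
\label{sec:main}

We shall deduce Theorem \ref{main} from the following proposition, which records all that we use about the averages.

\begin{proposition}[Uniform convergence]\label{uniform}
Let $(\cH,\pi)$ be a unitary representation of a group $G$ with no ICC quotient. Let $A_n$ be convex combinations of elements of $\pi(G)$ such that either
\begin{align}
\|A_n(I-\pi(t))\|&\to0\quad\text{for all $t\in G$, or}\label{right}\\
\|(I-\pi(t))A_n\|&\to0\quad\text{for all $t\in G$.}\label{left}
\end{align}
Then $\sup_{g\in G}\|A_n\pi(g)v-P_Gv\|\to0$ for every $v\in\cH$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
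The proposition applies to the averages \eqref{averages}, because
\[
\|A_n(I-\pi(t))\|\le\frac{|F_n\triangle F_nt|}{|F_n|}
\quad\text{and}\quad
\|(I-\pi(t))A_n\|\le\frac{|F_n\triangle tF_n|}{|F_n|}.
\]
For the last assertion, let $Q$ be a quotient of a virtually nilpotent group. If $Q$ is finite, it is not ICC. Otherwise $Q$ has a non-trivial nilpotent subgroup of finite index. That subgroup has a non-trivial central element, whose centralizer in $Q$ has finite index, so again $Q$ is not ICC.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Put
\[
V=\Big\{v\in\cH\,:\,\lim_n\,\sup_{g\in G}\|A_n\pi(g)v\|=0\Big\}
\quad\text{and}\quad W=V^\perp .
\]
The linear subspace $V$ is invariant because of the supremum, and closed because $\|A_n\pi(g)\|\le1$. Hence $W$ is invariant as well. It suffices to show that $G$ acts trivially on $W$. Indeed, $v-P_Gv$ then lies in $W^\perp=V$ for every $v$, while $A_n\pi(g)$ fixes $P_Gv$.

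Suppose that the group $\Gamma=\{\pi(g)|_W:g\in G\}$ is non-trivial. Being a quotient of $G$, it has a finite conjugation class $C\neq\{I\}$. From now on we restrict all operators to $W$, and we set
\[
D=\sum_{c\in C}(I-c).
\]
Conjugation by an element of $\Gamma$ permutes $C$. So $D$ commutes with $\Gamma$, and therefore with each $A_n$. Either of \eqref{right} and \eqref{left} now gives
\[
\sup_{g\in G}\|A_n\pi(g)D\|=\|A_nD\|=\|DA_n\|\longrightarrow0 .
\]
Thus $Dw\in V\cap W=\{0\}$ for every $w\in W$, and so
\[
\sum_{c\in C}\|w-cw\|^2=2\operatorname{Re}\langle Dw,w\rangle=0 .
\]
This forces $C=\{I\}$, a contradiction.
\end{proof}

\section{A Left Strong Ergodic Theorem for solvable groups}
\label{sec:solvable}

We prove Theorem \ref{solvable} by adding one abelian layer at a time. Uniform measures on finite sets need not stay uniform in a quotient, so we have to allow weights.

\begin{definition}[Left Reiter sequences]
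A sequence $(\mu_n)$ of finitely supported probability measures on $G$ is \emph{left Reiter} if $\|\mu_n-\delta_t*\mu_n\|_1\to0$ for all $t\in G$. Write $\pi(\mu)=\sum_s\mu(s)\pi(s)$. We say that $G$ has \emph{property} (L) if $\pi(\mu_n)v\to P_Gv$ in norm for all left Reiter sequences $(\mu_n)$, all unitary representations $(\cH,\pi)$ and all $v\in\cH$.
\end{definition}

For a left Reiter sequence, the operators $A_n=\pi(\mu_n)$ satisfy \eqref{left}. Hence groups without ICC quotients have property (L), by Proposition \ref{uniform}. The inductive step is as follows.

\begin{proposition}[Abelian extensions]\label{extension}
Let $N$ be an abelian normal subgroup of a countable group $G$. If $G/N$ has property \textup{(L)}, then so does $G$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{solvable}]
The terms of the derived series $S=S_0>S_1>\dots>S_d=\{e\}$ are normal in $G$. Since $G/S_0$ has property (L), Proposition \ref{extension} gives it in turn for $G/S_1,\dots,G/S_d=G$.

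Let $\beta_n$ and $\check\beta_n$ be the uniform probability measures on $F_n$ and $F_n^{-1}$, so that $A_n=\pi(\beta_n)$ and $A_n^*=\pi(\check\beta_n)$. Fix a sequence $(g_n)$ in $G$. We must show that $A_n\pi(g_n)v\to0$ whenever $P_Gv=0$.

A left Reiter sequence remains left Reiter when its terms are convolved on the right with arbitrary finitely supported probability measures. If $(F_n)$ is left F\o lner, we may therefore apply property (L) to $(\beta_n*\delta_{g_n})$. If $(F_n)$ is right F\o lner, then $(\check\beta_n)$ is left Reiter, and
\[
\|A_n\pi(g_n)v\|^2=\langle A_n^*A_n\pi(g_n)v,\pi(g_n)v\rangle
\le\|\pi(\check\beta_n*\beta_n*\delta_{g_n})v\|\,\|v\|\longrightarrow0 .
\]
Finally, a virtually solvable group has a solvable normal subgroup of finite index, and finite groups have no ICC quotients.
\end{proof}

To prove Proposition \ref{extension}, we dominate $\pi$ by a representation of $G/N$. The domination is a form of the majorization principle of C.~Herz \cite{H}. We combine it with the fact, familiar from proofs of relative property (T) (see \cite{BHV}), that the spectral measures of almost invariant vectors concentrate at the trivial character. We write $\widehat N$ for the compact dual group of $N$ and $\mathbf 1$ for the trivial character.

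\begin{lemma}[Majorization]\label{modulus}
Let $N$ be an abelian normal subgroup of a countable group $G$, and let $(\cH,\pi)$ be a separable unitary representation of $G$ with $\cH^N=\{0\}$. Then there exist a finite Borel measure $m$ on $\widehat N$ with $m(\{\mathbf 1\})=0$, a unitary representation $\kappa$ of $G$ on $L^2(m)$ which is trivial on $N$, and a map $M$ from $\cH$ to the non-negative functions in $L^2(m)$, such that for all $u,u'\in\cH$:
\begin{enumerate}[\upshape(i)]
\item $\langle\pi(a)u,u\rangle=\int\chi(a)\,M(u)(\chi)^2\,dm(\chi)$ for all $a\in N$;
\item $M(u+u')\le M(u)+M(u')$, and $M(\lambda u)=\lambda M(u)$ for all $\lambda\ge0$;
\item $M(\pi(g)u)=\kappa(g)M(u)$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{extension}]
Let $(\mu_n)$ be a left Reiter sequence on $G$. Its image on $G/N$ is again left Reiter. Since $N$ is normal, $\cH^N$ is a subrepresentation which factors through $G/N$, so $\pi(\mu_n)v\to P_Gv$ for $v\in\cH^N$. It remains to show that $\pi(\mu_n)v\to0$ for $v\perp\cH^N$. Replacing $\cH$ by the closed span of $\pi(G)v$, we may assume that $\cH$ is separable and $\cH^N=\{0\}$.

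Apply Lemma \ref{modulus}, and put
\[
f_n=M(\pi(\mu_n)v)\quad\text{and}\quad h_n=\kappa(\mu_n)M(v).
\]
By (ii) and (iii), we have $0\le f_n\le h_n$. Since $\kappa$ factors through $G/N$, which has property (L), the functions $h_n$ converge in $L^2(m)$ to some $h$.

Enumerate $N=\{a_1,a_2,\dots\}$ and let $q(\chi)=\sum_j2^{-j}|1-\chi(a_j)|^2$. This function vanishes only at $\mathbf 1$, so it is positive $m$-almost everywhere. By (i),
\[
\int qf_n^2\,dm=\sum_j2^{-j}\,\|(I-\pi(a_j))\pi(\mu_n)v\|^2\longrightarrow0,
\]
because each norm in the sum is at most $2\|v\|$ and tends to zero. For every $\eps>0$, (i) with $a=e$ gives
\[
\|\pi(\mu_n)v\|^2=\int f_n^2\,dm
\le\frac1\eps\int qf_n^2\,dm+\int_{\{q<\eps\}}h_n^2\,dm .
\]
Hence $\limsup_n\|\pi(\mu_n)v\|^2\le\int_{\{q<\eps\}}h^2\,dm$. The right-hand side tends to zero with $\eps$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{modulus}]
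We use the spectral theorem in the following form: a separable unitary representation of $N$ is isomorphic to a countable direct sum $\bigoplus_kL^2(\widehat N,m_k)$, where the $m_k$ are finite Borel measures and $a\in N$ acts as multiplication by $\chi\mapsto\chi(a)$. This is Bochner's theorem \cite[Chapter 4]{F} applied to a decomposition into cyclic subrepresentations. We identify $\pi|_N$ with such a sum. Since $\cH^N=\{0\}$, we have $m_k(\{\mathbf 1\})=0$ for all $k$.

The group $G$ acts on $\widehat N$ by $(g\chi)(a)=\chi(g^{-1}ag)$. This action fixes $\mathbf 1$, and $N$ acts trivially because it is abelian. Let
\[
m=\sum_{g\in G}\sum_kc_{g,k}\,g_*m_k,
\]
with positive weights $c_{g,k}$ chosen to make $m$ finite. Then $m$ is quasi-invariant, $m(\{\mathbf 1\})=0$, and $m_k\ll m$ for all $k$. Let $\kappa$ be the associated Koopman representation,
\[
(\kappa(g)f)(\chi)=\Big(\frac{dg_*m}{dm}(\chi)\Big)^{1/2}f(g^{-1}\chi),
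\]
which is trivial on $N$. For $u=(u_k)\in\cH$, define
\[
M(u)=\Big(\sum_k|u_k|^2\,\frac{dm_k}{dm}\Big)^{1/2}.
\]
Then (i) holds by construction, and (ii) holds because $M(u)(\chi)$ is a weighted $\ell^2$-norm of the sequence $(u_k(\chi))$. Using (i) twice and changing variables, we get for all $a\in N$ and $g\in G$,
\begin{align*}
\int\chi(a)\,M(\pi(g)u)^2\,dm
&=\langle\pi(g^{-1}ag)u,u\rangle
=\int(g\chi)(a)\,M(u)^2\,dm\\
&=\int\chi(a)\,\big(\kappa(g)M(u)\big)^2\,dm .
\end{align*}
A finite Borel measure on $\widehat N$ is determined by its Fourier coefficients. So the non-negative functions $M(\pi(g)u)$ and $\kappa(g)M(u)$ have the same square almost everywhere, which proves (iii).
\end{proof}

\end{document}
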